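\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{abctheorem}{Theorem}
\renewcommand{\theabctheorem}{\Alph{abctheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}
 {\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\F}{\ensuremath{\mathcal F}\xspace}
\newcommand{\FSub}{\textsc{$\mathcal F$-Subgraph Test}\xspace}
\newcommand{\FPack}{\textsc{$\mathcal F$-Packing}\xspace}
\newcommand{\df}{\operatorname{def}}

\title{Every bounded-degree pattern far from a matching is hard to find:\\
subgraph dichotomies without the hereditary assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

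\begin{document}
\maketitle

\begin{abstract}
For a graph class \F, the \FSub problem asks whether a pattern $H\in\F$ is
isomorphic to a subgraph of an arbitrary host graph $G$. Jansen and Marx
determined its complexity for hereditary classes. We remove this assumption for
patterns of bounded degree, by showing that hardness is a property of
\emph{every individual pattern}.

Let $\mu(H)$ count the vertices of $H$ in components with at least three
vertices. For every $\Delta$ we give a randomized polynomial-time reduction that
takes any graph $H$ of maximum degree $\Delta$ and any 3-CNF formula of length at
most $\mu(H)^{\varepsilon}$, where $\varepsilon>0$ depends only on $\Delta$, and
builds an unweighted, uncolored host that contains $H$ exactly when the formula
is satisfiable. The pattern may also have $\mu^{\varepsilon}$ further vertices of
arbitrary degree. Hence every efficiently constructible sequence of connected
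bounded-degree patterns is NP-hard to find under randomized reductions. Under
circuit lower bound assumptions, we characterize quasi-polynomial-time
solvability for all bounded-degree classes, and both polynomial-time solvability
and polynomial kernels for those closed under deleting components.
\end{abstract}

\section{Introduction}

It is NP-hard to find a Hamiltonian cycle or a triangle factor, and it is easy to
find a perfect matching. Each of these facts concerns one sequence of pattern
graphs, and the hardness proofs use gadgets made for that sequence. Could another
sequence of trees, lattices, or expanders be as easy as matchings? We show that,
as long as degrees are bounded, the answer is no.

For a class \F of graphs, \FSub takes graphs $H\in\F$ and $G$ and asks whether $H$
is isomorphic to a (not necessarily induced) subgraph of $G$. In \FPack we ask for
$t$ vertex-disjoint copies of $H$. A \emph{polynomial kernel} maps an instance in
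polynomial time to an equivalent one of size polynomial in $|V(H)|$, respectively
in $t|V(H)|$. Jansen and Marx~\cite{JM} proposed to classify the classes \F for
which these problems are tractable. For \emph{hereditary} \F, that is, for classes
closed under induced subgraphs, they proved that \FSub is in randomized polynomial
time if deleting boundedly many vertices from any pattern leaves components with
at most two vertices, and that it is NP-hard in all other cases.

\textbf{Beyond hereditary classes.}
Grids, cycles, and complete binary trees do not form hereditary classes. The
theorem of Jansen and Marx shows that their hereditary closures are hard, but only
because these closures contain disjoint unions of three-vertex paths. In a
hereditary class the reduction may discard most of a pattern and keep a convenient
part. In an arbitrary class it has to handle the whole pattern, and to exclude
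unintended copies of a graph about which nothing is known.

The closest earlier results have some substitute for this freedom. Kirkpatrick and
Hell~\cite{KH} proved hardness for patterns that consist of many copies of one
fixed connected graph with at least three vertices. Papadimitriou and
Yannakakis~\cite{PY82} related the complexity of finding a \emph{cheapest}
spanning tree of prescribed shape to the number of deletions needed to break that
shape into vertices and edges; there the host carries edge costs. In parameterized
complexity, hardness for bicliques~\cite{Lin} and for grids and walls~\cite{CGL}
required proofs specific to these families. I am not aware of an earlier hardness
result for arbitrary bounded-degree patterns in unweighted, uncolored hosts.

\textbf{Our results.}
Let $\mu(H)$ be the number of vertices of $H$ that lie in components with at least
three vertices. Let $|\Phi|\ge2$ be the length in bits of a 3-CNF formula $\Phi$.
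The main result makes no reference to a class of graphs.

\begin{abctheorem}\label{thm:A}
For every $\Delta$ there are a constant $c$ and a randomized polynomial-time
algorithm with the following behavior. The input is a graph $H$, a set
$S\subseteq V(H)$ such that $H-S$ has maximum degree at most $\Delta$, a 3-CNF
formula $\Phi$, and an integer $m\ge\max\{|\Phi|,|S|\}$ with $\mu(H-S)\ge m^c$.
The output is a graph $G$.
\begin{enumerate}
\item If $\Phi$ is satisfiable, then $G$ contains $H$ as a subgraph.
\item If $\Phi$ is unsatisfiable, then with probability at least $1-4^{-m}$ the
graph $G$ contains none of the graphs $H-A$ with $|A|\le m$ as a subgraph.
\end{enumerate}
\end{abctheorem}

Conversely, $H$ can be found in time $|V(G)|^{\mu(H)+O(1)}$. We try all images of
the components with at least three vertices, and then compute a maximum matching
in the rest of $G$. Together, the two bounds yield the following classification.

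\begin{abctheorem}\label{thm:B}
Let \F be any class of graphs of bounded maximum degree.
\begin{enumerate}
\item If, given $n$, some $H\in\F$ with $\mu(H)\ge n$ can be constructed in time
$n^{O(1)}$, then \FSub is NP-hard under randomized many-one reductions.
\item If $\mu(H)$ is polylogarithmic in $|V(H)|$ on \F, then \FSub is solvable in
quasi-polynomial time. Otherwise it has no randomized quasi-polynomial-time
algorithm, unless for every $\varepsilon>0$ there are infinitely many input
lengths $m$ at which \textsc{3-SAT} has circuits of size $2^{m^\varepsilon}$.
\item Suppose that \F is closed under deleting components. If $\mu$ is bounded on
\F, then \FSub is in \textup{P}. Otherwise it is not in \textup{BPP}, unless
\textsc{3-SAT} has polynomial-size circuits at infinitely many input lengths.
\end{enumerate}
\end{abctheorem}

We disregard the empty graph, so every class of connected graphs is closed under
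deleting components. The same closure property suffices to decide the existence of
kernels.

\begin{abctheorem}\label{thm:C}
Let \F be a class of bounded maximum degree that is closed under deleting
components. If the components of its members have bounded size, then \FSub and
\FPack have polynomial kernels. Otherwise neither problem has one, unless the
complement of \textsc{3-SAT} has polynomial-size nondeterministic circuits at
infinitely many input lengths.
\end{abctheorem}

The positive half of Theorem~\ref{thm:C} is due to Jansen and Marx~\cite{JM}. The
new part is the lower bound.

\textbf{Our techniques.}
A natural reduction cuts small pieces out of $H$ and offers several overlapping
ways of putting each piece back. A host vertex is then adjacent to the
surroundings of several pieces. A copy of $H$ may use edges on all of these sides
at once, and make up for the surplus by omitting edges elsewhere. If $H$ is not
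regular, then counting degrees does not rule this out.

We control such copies in two ways. The first is to choose the overlaps by a random
lift (cf.~\cite{AL}). An embedding of a connected bounded-degree graph has a
description with $O(1)$ bits per vertex, whereas closing a cycle through a random
overlap costs almost $\log n$ bits. An unintended copy therefore exhibits many
vertices along which $H$ decomposes almost like a forest. If $H$ has few pendant
parts, then this forest consists of long chains, and we use the chains for a
different reduction, from Hamiltonicity.

The second way is to \emph{iterate the embedding}. Host and pattern agree outside
the modified region, so we can follow a part of $H$ under repeated application of
the embedding or its inverse until it meets that region. This is the
orbit-following idea of the Cantor--Schr\"oder--Bernstein theorem. When $H$ has
many pendant parts, it turns an arbitrary embedding into root-preserving
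embeddings of these parts, and we can then apply the theorem of Kirkpatrick and
Hell.

\section{Outline}

Throughout, $\Delta\ge2$ is fixed, and all constants, including the exponents of
polynomial running times, may depend on it. Patterns have maximum degree at most
$\Delta$ unless we say otherwise.

\subsection{Characterizing properties}

An \emph{embedding} is an injective map of vertices that sends edges to edges. We
prove all lower bounds in a form that tolerates vertex deletions, because this lets
us pass from a pattern to its parts.

\begin{definition}
The \emph{defect} $\df(H,G)$ is the least size of a set $A\subseteq V(H)$ such that
$H-A$ embeds in $G$. For an integer $a\ge1$, a graph $G$ is an
\emph{$a$-encoding} of $\Phi$ for $H$ if $\df(H,G)=0$ when $\Phi$ is satisfiable,
and $\df(H,G)>a$ when it is not.
\end{definition}

\begin{definition}
A \emph{limb} of $H$ is a nonempty set $X$ such that $H[X]$ is connected and at
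most one vertex outside $X$ has a neighbor in $X$. This vertex, if it exists, is
the \emph{root} of $X$. An $n$-vertex graph is \emph{$K$-flat} if at most $n/K$ of
its vertices lie in limbs of size at most $K$.
\end{definition}

Long paths and large $2$-connected graphs are flat. Complete binary trees and
disjoint unions of triangles are not.

\subsection{Hard families}

We construct encodings for three kinds of patterns. The first kind is treated in
Section~\ref{sec:flat}.

\begin{theorem}\label{thm:flat}
There are constants $K$ and $c_0$ and a randomized polynomial-time algorithm that,
given $\Phi$, $a$, and a $K$-flat graph $H$ on $n\ge c_0(a+|\Phi|^{c_0})$ vertices,
outputs an $a$-encoding of $\Phi$ for $H$. It fails with probability at most
$2^{-\sqrt n}$, and it never fails if $\Phi$ is satisfiable.
\end{theorem}

The other two kinds are treated in Section~\ref{sec:limbs}. In both statements, $C$
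is a fixed connected graph with at least three vertices, and $c_1$ is a constant
that depends on $C$.

\begin{theorem}\label{thm:components}
Let $H$ consist of at least $c_1ka|\Phi|^{c_1}$ components with $k$ vertices each.
Suppose that all components are isomorphic to $C$, or that $k>2|V(C)|$ and each
component has a limb inducing a copy of $C$. Then an $a$-encoding of $\Phi$ for $H$
can be computed in polynomial time.
\end{theorem}

Two vertex sets are \emph{separated} if they are disjoint and no edge joins them.

\begin{theorem}\label{thm:rooted}
Let every component of $H$ have more than $2t$ vertices. Suppose we are given
pairwise separated limbs $X_1,\dots,X_q$ of size $t$, where
$q>(\Delta+1)(t+1)a$, and an integer $d\ge1$. Let $B_j$ be the set of vertices of
$X_j$ within distance $d$ of its root. Suppose that all $B_j$ have the same size,
and that each $H[X_j\setminus B_j]$ has at least $|\Phi|^{c_1}$ components
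isomorphic to $C$. Then an $a$-encoding of $\Phi$ for $H$ can be computed in
polynomial time.
\end{theorem}

In Section~\ref{sec:transfer} we show that encodings can be transferred from a part
of the pattern with a small boundary, and from the graph left after deleting all
small limbs. In Section~\ref{sec:main} we show that a bounded number of these steps
takes every pattern with large $\mu$ to one of the three kinds.

\subsection{The form of the dichotomies}

Jansen and Marx~\cite{JM} point out two obstacles to a classification of arbitrary
classes into polynomial-time and NP-hard cases. A class may contain patterns of
only a few, widely spaced sizes. This is why our assumptions exclude small circuits
even at infinitely many lengths. Also, a path padded with exponentially many
isolated vertices can be found in polynomial time. This is why
Theorem~\ref{thm:B}(2), which has no closure assumption, concerns quasi-polynomial
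time.

Our proofs do use the degree bound, notably in Claim~\ref{cl:entropy}. They do not
settle arbitrary classes of unbounded degree, and they give no lower bound for
Turing kernels.

\section{Preliminaries}

Graphs are finite, simple, and undirected. We write $[n]=\{1,\dots,n\}$, and
$N_H(X)$ for the set of vertices outside $X$ with a neighbor in $X$.

\subsection{Hard source problems}

We use three known polynomial-time reductions from \textsc{3-SAT}. In each of them,
$h$ is bounded by a polynomial in $|\Phi|$. The last two rest on the PCP
theorem~\cite{ALMSS}, and we fix a rational $\gamma\in(0,1)$ that works for both.

\begin{proposition}[\cite{KH}]\label{prop:KH}
Let $C$ be a fixed connected graph with at least three vertices. From $\Phi$ one can
compute a graph $\Gamma$ on $h|V(C)|$ vertices that contains $h$ disjoint copies of
$C$ if and only if $\Phi$ is satisfiable.
\end{proposition}

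\begin{proposition}[\cite{PY93}; see also \cite{KMR}]\label{prop:ham}
From $\Phi$ one can compute a graph $\Gamma$ on $h$ vertices that has a Hamiltonian
path if $\Phi$ is satisfiable. If $\Phi$ is unsatisfiable, then every union of
vertex-disjoint paths in $\Gamma$ has at most $(1-\gamma)h$ edges.
\end{proposition}

This is the gap between cost $h$ and cost $(1+\gamma)h$ for the traveling salesman
problem with distances one and two: disjoint paths with $e$ edges extend to a tour
of cost at most $2h-e$.

\begin{proposition}[\cite{Kann,Petrank}]\label{prop:3dm}
From $\Phi$ one can compute disjoint sets $U_1,U_2,U_3$ of size $h$ and triples
$\mathcal T\subseteq U_1\times U_2\times U_3$, with each element in at most three
triples. If $\Phi$ is satisfiable, then there are $h$ pairwise disjoint triples.
Otherwise there are at most $(1-\gamma)h$.
\end{proposition}

\subsection{Limbs}

Every limb is a component of $H$ or of some $H-v$, so all limbs can be listed in
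polynomial time. A $K$-flat graph on $n$ vertices has at most $2n/K$ pairwise
disjoint limbs: at most $n/K$ of size at most $K$, and at most $n/K$ larger ones.

\begin{lemma}\label{lem:nested}
If every component of $H$ has more than $2s$ vertices, then any two limbs of size at
most $s$ are nested or separated.
\end{lemma}
\begin{proof}
Let $X,Y$ be such limbs, with roots $x,y$. If $x\in Y$ and $y\in X$, then $X\cup Y$
has no outside neighbor and at most $2s$ vertices, which is impossible. So assume
that $y\notin X$. Then $X$ is connected in $H-y$, and $Y$ is a component of $H-y$.
Hence $X\subseteq Y$, or the two sets are separated.
\end{proof}

Let $H^{(s)}$ be obtained from $H$ by deleting all vertices that lie in limbs of
size at most $s$.

\begin{lemma}\label{lem:nonflat}
If every component of $H$ has more than $2K(\Delta s+1)$ vertices, then $H^{(s)}$ has
$n'\ge|V(H)|/(\Delta s+1)$ vertices. If moreover $H^{(s)}$ is not $K$-flat, then we
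can find in polynomial time at least $n'/K^2$ pairwise separated limbs of $H$, each
of size more than $s$ and at most $K(\Delta s+1)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nested}, the maximal limbs of size at most $s$ are pairwise
separated, so their roots belong to $H^{(s)}$. Each vertex is the root of at most
$\Delta$ of them. This gives the bound on $n'$, and it shows that all components of
$H^{(s)}$ have more than $2K$ vertices. Hence the maximal limbs of size at most $K$
in $H^{(s)}$ are pairwise separated. If $H^{(s)}$ is not $K$-flat, there are at least
$n'/K^2$ of them. Add to each the deleted limbs rooted in it. We get pairwise
separated limbs of $H$ of size at most $K(\Delta s+1)$. They are larger than $s$,
because they contain vertices of $H^{(s)}$.
\end{proof}

\subsection{Transferring encodings}\label{sec:transfer}

\begin{lemma}[Localization]\label{lem:local}
Let $H$ have arbitrary degrees, let $X\subseteq V(H)$, and let $B=N_H(X)$. From an
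$(a+|B|)$-encoding for $H[X]$ one can compute in polynomial time an $a$-encoding of
the same formula for $H$.
\end{lemma}
\begin{proof}
Let $G_0$ be the given encoding. Form $G$ from the disjoint union of $G_0$ and $H-X$
by adding all edges between $V(G_0)$ and $B$. If $H[X]$ embeds in $G_0$, then $H$
embeds in $G$.

Conversely, let $f$ embed $H-A$ in $G$. For $x\in X$, follow the orbit
$x,f(x),f^2(x),\dots$ until it reaches $A$ or $V(G_0)$. The map $f$ is injective and
takes no value in $X$. So no orbit repeats a vertex, and different orbits are
disjoint. Discard the at most $|A|+|B|$ vertices of $X$ whose orbits meet $A\cup B$,
and map each remaining vertex to the end of its orbit in $G_0$.

Let $xy$ be an edge between remaining vertices, and apply $f$ to both ends
repeatedly. As long as both images lie in $H-X$, they form an edge of $H-A$, and we
can continue. If one image reached $G_0$ before the other, then the other would lie
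in $B$. So they arrive together, as an edge of $G_0$. Hence
$\df(H[X],G_0)\le|A|+|B|$.
\end{proof}

\begin{lemma}[Trimming]\label{lem:trim}
Let every component of $H$ have more than $2s$ vertices. From a
$(\Delta s+1)a$-encoding for $H^{(s)}$ one can compute in polynomial time an
$a$-encoding of the same formula for $H$.
\end{lemma}
\begin{proof}
Let $G_0$ be the given encoding. For every $u\in V(G_0)$ and every maximal limb of
$H$ of size at most $s$, attach a private copy of that limb with $u$ as its root.
Call the result $G$. Every embedding of $H^{(s)}$ in $G_0$ extends to an embedding of
$H$ in $G$.

Let $f$ embed $H-A$ in $G$. Consider the components $D$ of the graphs
$H[f^{-1}(Z)]$, where $Z$ ranges over the attached copies. They are pairwise disjoint
and have size at most $s$. Each has at most one outside neighbor that is not in $A$,
namely the preimage of the root of $Z$. If $D$ has no neighbor in $A$, then it is a
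limb and is disjoint from $H^{(s)}$. At most $\Delta|A|$ of the sets $D$ have a
neighbor in $A$. So all but $(\Delta s+1)|A|$ vertices of $H^{(s)}$ are mapped into
$G_0$.
\end{proof}

\section{Flat patterns}\label{sec:flat}

We first prove a lower bound for patterns with many chains. We then show how chains
arise, and finally we treat the flat patterns with few chains by a random lift.

\subsection{Lower bound for chains}

A \emph{chain} is a graph $J=P_1\cup\dots\cup P_L$ with distinct vertices
$w_0,\dots,w_L$ such that each \emph{link} $P_i$ is connected and contains $w_{i-1}$
and $w_i$, the links $P_i$ and $P_{i+1}$ share only $w_i$, and nonconsecutive links are
disjoint. Its \emph{ends} are $w_0$ and $w_L$. Consecutive links form a
\emph{subchain}. The \emph{weight} of a link or chain is its number of vertices minus
one, so weights add up along a chain. A chain of weight $W$ is
\emph{$\delta$-balanced} if every link has weight at most $\delta W$. A \emph{chain
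in $H$} is a chain that is a subgraph of $H$ and contains all edges of $H$ incident
with its non-end vertices.

Fix an integer $T\ge2$ so large that, with $\delta=1/T^2$,
\begin{equation}\label{eq:T}
\bigl((1-\gamma)(T+2)+14\bigr)(1/T+\delta)+2(T+8)\delta<1.
\end{equation}
This is possible because the left side tends to $1-\gamma$.

\begin{lemma}\label{lem:chain}
There is a constant $c_2$ such that, given at least $a+|\Phi|^{c_2}$ vertex-disjoint
chains in $H$ that are all copies of one $\delta$-balanced chain $J$, we can compute an
$a$-encoding of $\Phi$ for $H$ in polynomial time.
\end{lemma}
\begin{proof}
Take $\Gamma$ and $h$ from Proposition~\ref{prop:ham}. We may assume that
$h\ge(T+1)(T+2)$. Otherwise we decide $\Phi$ by inspecting $\Gamma$, and output $H$ or
the empty graph. Let $\rho$ be least such that $q=\rho\lfloor h/(T+1)\rfloor\ge a$.
Then $q\le a+h$, so $q$ chains are available. Let $\Gamma^*$ consist of $\rho$ disjoint
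copies of $\Gamma$. It has $h^*\le q(T+2)$ vertices.

Let $W$ be the weight of $J$. For $1\le i<T$, cut $J$ after the first link at which the
accumulated weight reaches $iW/T$. Since $\delta<1/T$, this gives $T$ nonempty
subchains of weight at most $(1/T+\delta)W$, which we call \emph{segments}. Build $G_0$
as follows. Start with the vertex set of $\Gamma^*$. For every ordered pair $(u,v)$ of
vertices adjacent in $\Gamma^*$ and every segment, add a private copy of the segment
with ends $u$ and $v$. Each component of $G_0-V(\Gamma^*)$ has at most $(1/T+\delta)W$
vertices, and its neighbors are among the two ends of one edge of $\Gamma^*$.

Write $qJ$ for $q$ disjoint copies of $J$. If $\Phi$ is satisfiable, then $\Gamma^*$ has
$q$ disjoint paths with $T$ edges each, and so $qJ$ embeds in $G_0$.

\begin{claim}
If $\Phi$ is unsatisfiable, then $\df(qJ,G_0)>6q$.
\end{claim}
\begin{claimproof}
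Suppose that $f$ embeds $qJ-A$, with $|A|\le6q$. Mark each link that meets
$A\cup f^{-1}(V(\Gamma^*))$. At most $2(h^*+6q)$ links are marked. A \emph{run} is a
maximal subchain of unmarked links. It is mapped into one component of
$G_0-V(\Gamma^*)$, so its weight is at most $(1/T+\delta)W$.

At most $2q$ runs contain an end of a chain, and at most $12q$ are next to a link
that meets $A$. Consider any other run, and let $D$ be the component that contains
its image. The link to its left is connected, and its image meets both $D$ and
$V(\Gamma^*)$. So this image contains a neighbor $u$ of $D$. Likewise, the image of the
link to its right contains a neighbor $v$ of $D$. These two links are disjoint. Hence
$u\ne v$, and $uv$ is an edge of $\Gamma^*$. Record the arc $(u,v)$.

The preimage of an endpoint of an arc lies in a unique maximal subchain of marked
links. Each arc leads from one such subchain to the next, across the run between
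them. The arcs therefore form vertex-disjoint paths, and there are at most
$(1-\gamma)h^*$ of them. Adding the weights of runs and marked links gives
\[
qW\le\bigl((1-\gamma)h^*+14q\bigr)(1/T+\delta)W+2(h^*+6q)\delta W,
\]
which contradicts~\eqref{eq:T}.
\end{claimproof}

Let $X$ be the set of non-end vertices of $q$ of the given chains. Then $H[X]$ arises
from $qJ$ by deleting $2q$ vertices, so $G_0$ is a $4q$-encoding for $H[X]$. Since
$|N_H(X)|\le2q$ and $q\ge a$, Lemma~\ref{lem:local} completes the proof.
\end{proof}

\subsection{Combinatorial characterizations}

\begin{lemma}\label{lem:balanced}
For every $M$ there is an $L\ge2$ such that each chain with $L$ links and weight at
most $ML$ has a $\delta$-balanced subchain.
\end{lemma}
\begin{proof}
Choose $r$ with $(1-\delta)^rM<1/2$, and let $L=2^{r+1}$. Suppose that there is no
balanced subchain. In each of $r$ rounds, remove a heaviest link from every remaining
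maximal subchain. Each round multiplies the total weight by at most $1-\delta$, so the
final weight is below $L/2$. But fewer than $2^r$ links have been removed, and every
link has weight at least one.
\end{proof}

A \emph{splitting} of a graph is obtained by partitioning the edges at each vertex into
nonempty classes, and replacing the vertex by one \emph{copy} for each class. Isolated
vertices disappear. A vertex is \emph{split} if it has at least two copies. The
\emph{cost} of the splitting is the sum, over the split vertices, of their number of
copies minus one.

\begin{lemma}\label{lem:split}
Let $\alpha>0$ and $L\ge2$, and let $K$ be sufficiently large in terms of these. Suppose
that a $K$-flat graph $H$ on $n$ vertices has a splitting with cost $j$ and $p$
components such that
\[
\alpha n\le j\le p+n/K.
\]
Then there are at least $\alpha n/(16L)$ vertex-disjoint chains in $H$, each with $L$
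links and at most $16L/\alpha$ vertices.
\end{lemma}
\begin{proof}
Call the components of the splitting \emph{pieces}. Form a bipartite multigraph $I$
whose nodes are the pieces and the split vertices. For each copy of a split vertex,
join that vertex to the piece containing the copy. If $b$ vertices are split, then $I$
has $p+b$ nodes and $j+b$ edges. Therefore
\[
\sum_{x\in V(I)}(\deg_I(x)-2)=2(j-p)\le2n/K.
\]
A node of degree at most one is a piece. It contains an edge, and hence an unsplit
vertex. Its unsplit vertices have at most one outside neighbor in $H$, so they include
a limb. By flatness there are at most $2n/K$ such nodes. It follows that the nodes of
degree at least three contribute at most $6n/K$ to the sum, and that their degrees add
up to at most $18n/K$. So the degrees of all nodes of degree other than two add up to
at most $20n/K$.

The nodes of degree two induce paths and cycles in $I$. There are at most $10n/K$
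paths, since two edges leave each of them. Each cycle corresponds to a component of
$H$, so there are at most $2n/K$ cycles. As $I$ has at least $\alpha n$ edges, at least
$(\alpha-20/K)n/2$ pieces have degree two. Along each path or cycle, form as many
disjoint groups of $L+2$ consecutive pieces as possible. For large $K$, the number of
groups is at least
\[
\frac{(\alpha-20/K)n}{2(L+2)}-\frac{12n}{K}\ \ge\ \frac{\alpha n}{8L}.
\]
The middle $L$ pieces of a group are the links of a chain in $H$, whose vertices
$w_0,\dots,w_L$ are the adjacent split vertices. These chains are vertex-disjoint, so at
most $\alpha n/(16L)$ of them have more than $16L/\alpha$ vertices.
\end{proof}

\subsection{Lower bound by a random lift}

\begin{lemma}\label{lem:lift}
There is a constant $\alpha>0$ such that for every sufficiently large $K$ there is a
constant $c_3$ with the following property. Given $\Phi$, $a$, and a $K$-flat graph $H$
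on $n\ge c_3(a+|\Phi|^{c_3})$ vertices, we can sample in polynomial time a graph $G$
such that:
\begin{enumerate}
\item If $\Phi$ is satisfiable, then $H$ embeds in $G$.
\item If $\Phi$ is unsatisfiable and $H$ has no splitting with cost $j$ and $p$
components satisfying $\alpha n\le j\le p+n/K$, then $\df(H,G)>a$ with probability at
least $1-2^{-\sqrt n}$.
\end{enumerate}
\end{lemma}

It is essential that $\alpha$ does not depend on $K$.

\begin{proof}
Take $U_1,U_2,U_3$, $\mathcal T$, and $h$ from Proposition~\ref{prop:3dm}. Let
$\beta=\gamma/6$ and $r=\lceil3/\beta^2\rceil$, and assume that $K\ge3r$.

\textbf{Sites.}
By flatness, at least $n/2$ vertices lie in components with more than $3r$ vertices.
Greedily choose $\Omega(n)$ of them at pairwise distance more than $6r$. Around each,
choose a connected set of $3r$ vertices, and number its vertices by the
\emph{positions} $1,\dots,3r$. These sets are pairwise separated. The \emph{type} of a
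set consists of the numbered graph it induces and the degrees of its vertices in $H$.
There are boundedly many types. So at least $\kappa n$ of the sets have the same type,
where $\kappa>0$ does not depend on $K$.

Let $N=\lfloor\kappa n/h\rfloor$. Keep $hN$ of these sets, call them \emph{sites}, and
index them by $U_1\times[N]$. Put
\[
\alpha=\frac{\gamma\kappa}{16\Delta},\qquad \eta=\frac1{2K}.
\]
We choose $c_3$ so large that $n$ exceeds any required constant and
\begin{equation}\label{eq:sizes}
hN\ge\kappa n/2,\qquad N\ge3n^{1-\eta/(2\Delta)},\qquad
a\le\min\{\alpha n,\ \eta n/(2\Delta)\}.
\end{equation}

\textbf{The host.}
We first define a graph $\widetilde G$, without using randomness. Delete all sites
from $H$. For each triple $e=(u_1,u_2,u_3)\in\mathcal T$ and each $i\in[N]$, add a new
copy of the site $(u_1,i)$, with the same internal edges and the same edges to the
undeleted vertices. Call this copy the \emph{candidate} $(e,i)$. Each site has at most
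three candidates, so $\widetilde G$ has at most $3n$ vertices and maximum degree at
most $3\Delta$.

Assign $r$ positions to each of $U_1,U_2,U_3$. For a triple $e$ and a position $\ell$,
let $e_\ell$ be the element of $e$ in the set to which $\ell$ is assigned. Create a
\emph{slot} $(\ell,u,k)$ for each position $\ell$, each element $u$ of that set, and each
$k\in[N]$. Choose independent uniform permutations $\sigma_{e,\ell}$ of $[N]$. The host
$G$ arises from $\widetilde G$ by identifying the vertex at position $\ell$ of candidate
$(e,i)$ with the slot
\[
(\ell,\ e_\ell,\ \sigma_{e,\ell}(i)),
\]
and removing parallel edges.

If $\Phi$ is satisfiable, take $h$ disjoint triples and all their candidates. We obtain
one candidate for every site, and no two of them share a slot. Thus $H$ embeds in $G$.
From now on, let $\Phi$ be unsatisfiable.

\begin{claim}\label{cl:gap}
Except with probability $9h^24^{-N}$, every family of candidates with pairwise disjoint
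slots has at most $(1-\gamma/2)hN$ members.
\end{claim}
\begin{claimproof}
Let $e\ne e'$ be triples with a common element, and let $Q,Q'\subseteq[N]$ have size at
least $\beta N$. There are at least $r$ positions $\ell$ with $e_\ell=e'_\ell$. For each
of them, independently, $\sigma_{e,\ell}(Q)$ and $\sigma_{e',\ell}(Q')$ are disjoint with
probability at most $(1-\beta)^{\beta N}$. So they are disjoint for all of them with
probability at most $\exp(-3N)$. The probability that this happens for some
$e,e',Q,Q'$ is at most $9h^24^N\exp(-3N)\le9h^24^{-N}$.

Suppose it does not happen. In a family with disjoint slots, the triples that
contribute at least $\beta N$ candidates are then pairwise disjoint. So the family has at
most $(1-\gamma)hN+3h\beta N=(1-\gamma/2)hN$ members.
\end{claimproof}

Consider a set $A\subseteq V(H)$, a splitting of $H-A$, and an embedding $g$ of this
splitting in $\widetilde G$. Call these data \emph{consistent} if, for each vertex of
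$H-A$, the images of its copies are all identified in $G$.

\begin{claim}\label{cl:entropy}
Except with probability $2^{-n}$, all consistent data satisfy $j\le p+\eta n$, where $j$
is the cost of the splitting and $p$ is its number of components.
\end{claim}
\begin{claimproof}
There are $2^n$ choices of $A$, and for each at most $\Delta^{\Delta n}$ splittings. A
splitting has at most $\Delta n$ vertices. To specify $g$, choose the image of one
vertex in each component and continue along a spanning tree. This gives at most
$(3n)^p(3\Delta)^{\Delta n}$ choices. So for each $p$ there are $2^{O(n)}n^p$ possible
data, and they do not depend on the permutations.

Fix such data. They can be consistent only if the copies of each split vertex are sent
to one position $\ell$ in candidates of distinct triples with the same element $e_\ell$.
Reveal the permutations triple by triple. For each split vertex, the first copy
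determines a slot. Each later copy then prescribes one value of the permutation being
revealed. As $g$ is injective, these are $j$ prescriptions at distinct pairs of a
permutation and an argument. A uniform permutation satisfies $k$ prescriptions with
probability at most $(N-k)!/N!\le(3/N)^k$. Using~\eqref{eq:sizes} and $j\le\Delta n$, the
data are consistent with probability at most
\[
(3/N)^j\le n^{-j+\eta n/2}.
\]
Summing over all data with $j>p+\eta n$ gives $2^{O(n)}n^{-\eta n/2}\le2^{-n}$.
\end{claimproof}

For large $n$, the two failure probabilities add up to at most $2^{-\sqrt n-1}$. (The
spare factor of two lets us sample the permutations from a bounded number of coin
flips.) Assume that neither failure occurs. Suppose, for a contradiction, that $f$
embeds $H-A$ in $G$ with $|A|\le a$.

For each edge of $H-A$, choose an edge of $\widetilde G$ that projects to its image. At
each vertex $v$, group the incident edges according to which vertex of $\widetilde G$
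above $f(v)$ they use. This defines a splitting of $H-A$ and a consistent embedding $g$
of it in $\widetilde G$. Let $j$ be its cost and $p$ its number of components.

\begin{claim}\label{cl:cost}
We have $j\ge\alpha n$.
\end{claim}
\begin{claimproof}
Let $\omega_\ell$ be the number of edges that leave a site at position $\ell$, plus half
the number of internal edges at that position. Then $\omega_\ell\ge1/2$, and
$\tau=\sum_\ell\omega_\ell$ is the number of edges incident with a site. Give each slot
at position $\ell$ the value $\omega_\ell$. The total value is $\tau hN$.

Exactly $|E(H)|-\tau hN$ edges of $G$ avoid the slots. So at least
$\tau hN-\Delta|A|$ edges of the image of $f$ are incident with slots. Ignore those
incident with the image of a split vertex. At least $\tau hN-\Delta(|A|+j)$ edges
remain.

A candidate \emph{owns} a slot $f(v)$ if $v$ has exactly one copy and $g$ sends this copy
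into the candidate. Each slot has at most one owner. A remaining edge was lifted to some
candidate, and that candidate owns every slot incident with the edge. Hence the number
of remaining edges lifted to a candidate is at most the value of the slots it owns. If
it owns some but not all of its $3r$ slots, then this number is smaller by at least
$1/2$, because an internal edge joins an owned position to one that is not owned. A slot
without an owner likewise loses at least $1/2$.

Let $z$ candidates own all their slots. The other $3r(hN-z)$ slots form at least $hN-z$
groups, each of which is either a single unowned slot or the set of slots owned by
another candidate. Every group loses at least $1/2$. Thus
$(hN-z)/2\le\Delta(|A|+j)$. By Claim~\ref{cl:gap}, we have
$hN-z\ge\gamma hN/2\ge\gamma\kappa n/4$. So $|A|+j\ge2\alpha n$, and the claim follows
from~\eqref{eq:sizes}.
\end{claimproof}

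Extend the splitting to all of $H$ by making every edge incident with $A$ a component of
its own. Its cost $j'$ and number of components $p'$ satisfy
$j\le j'\le j+2\Delta|A|$ and $p'\ge p$. By Claims~\ref{cl:entropy} and~\ref{cl:cost},
\[
\alpha n\le j'\le p'+2\eta n=p'+n/K.
\]
This contradicts the hypothesis on $H$.
\end{proof}

\subsection{Proof of the lower bound for flat patterns}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Take $\alpha$ from Lemma~\ref{lem:lift}, put $M=16/\alpha$, and take $L$ from
Lemma~\ref{lem:balanced}. Then choose $K$ large enough for Lemmas~\ref{lem:split}
and~\ref{lem:lift}. Compute a maximal family of vertex-disjoint $\delta$-balanced chains
in $H$ with at most $ML$ vertices each. This takes polynomial time, since the chains have
bounded size.

If the family has at least $\alpha n/(16ML^2)$ members, then $\Omega(n)$ of them are
copies of the same chain. For large $c_0$, Lemma~\ref{lem:chain} applies.

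Otherwise the family covers fewer than $\alpha n/(16L)$ vertices, and we output the graph
of Lemma~\ref{lem:lift}. It remains to check that $H$ has no splitting with
$\alpha n\le j\le p+n/K$. If it had one, then Lemmas~\ref{lem:split}
and~\ref{lem:balanced} would give at least $\alpha n/(16L)$ vertex-disjoint
$\delta$-balanced chains in $H$ with at most $ML$ vertices each. One of them would avoid
our family, contradicting maximality.
\end{proof}

\section{Patterns with many limbs}\label{sec:limbs}

The hosts in this section have the same vertex set as the pattern. This lets us iterate
an embedding backwards.

\subsection{Pulling back limbs}

\begin{lemma}\label{lem:pull}
Let every component of $H$ have more than $2t$ vertices. Let $X_1,\dots,X_q$ be pairwise
separated limbs of size $t$, with roots $v_1,\dots,v_q$ and union $X$. Let $G$ be a graph
on $V(H)$ with $G-X=H-X$ and $N_G(X)\subseteq\{v_1,\dots,v_q\}$. Let $f$ embed $H-A$ in
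$G$, and let $G'$ be the spanning subgraph of $G$ formed by the images of edges.

Suppose that $Y_1,\dots,Y_p$ are disjoint subsets of $X$ of size $t$, with
$N_{G'}(Y_j)\subseteq\{u_j\}$ for some $u_j\notin Y_j$. Then for all but $(\Delta+1)|A|$
indices $j$ there are an index $i(j)$ and an embedding of
$H[X_{i(j)}\cup\{v_{i(j)}\}]$ in $G[Y_j\cup\{u_j\}]$ that sends $v_{i(j)}$ to $u_j$. The
indices $i(j)$ are distinct.
\end{lemma}
\begin{proof}
Extend $f$ to a permutation of $V(H)$. For each $j$, consider the sets $f^{-k}(Y_j)$ for
$k=1,2,\dots$, up to and including the first one that meets $X$. There is such a set,
since $f$ has finite order. All these sets, over all $j$, are pairwise disjoint. Indeed,
if $f^{-k}(Y_j)$ meets $f^{-k'}(Y_{j'})$ with $k\ge k'\ge1$, then $f^{-(k-k')}(Y_j)$ meets
$Y_{j'}\subseteq X$. This forces $k=k'$ and then $j=j'$. Discard each $j$ for which one of
its sets meets $A\cup N_H(A)$. At most $(\Delta+1)|A|$ indices are discarded.

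Fix a remaining $j$, and put $Z_k=f^{-k}(Y_j)$ and $z_k=f^{-k}(u_j)$. Suppose inductively
that $N_{G'}(Z_{k-1})\subseteq\{z_{k-1}\}$. Every edge of $H$ incident with $Z_k$ avoids
$A$, and so it is mapped to an edge of $G'$. Hence $N_H(Z_k)\subseteq\{z_k\}$. The
components of $H[Z_k]$ are therefore limbs of size at most $t$ with root $z_k$. By
Lemma~\ref{lem:nested}, each of them is nested with or separated from each $X_i$.

If $Z_k$ avoids $X$, then it is separated from $X$, and so it contains no $v_i$. The edges
incident with $Z_k$ are then the same in $G$ and in $H$. Thus
$N_{G'}(Z_k)\subseteq\{z_k\}$, and the induction continues.

Finally, suppose that a component $D$ of $H[Z_k]$ meets $X_i$. If $D\subsetneq X_i$, then
$z_k\in X_i$, because $X_i$ is connected. In that case no component of $H[Z_k]$ is
separated from $X_i$, and none contains $X_i$. So $Z_k\subseteq X_i\setminus\{z_k\}$,
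contradicting $|Z_k|=t$. Therefore $D\supseteq X_i$, which gives $Z_k=X_i$ and $z_k=v_i$.
Set $i(j)=i$.

The map $f^k$ is the required embedding: each intermediate image of an edge is incident
with one of $Z_{k-1},\dots,Z_1$, and so it is again an edge of $H-A$. The indices $i(j)$
are distinct because the sets considered above are disjoint.
\end{proof}

\subsection{Lower bounds}

In both proofs, $\Gamma$ and $h$ come from Proposition~\ref{prop:KH}, and $c_1$ is large
enough that $h\le|\Phi|^{c_1}$. If $\Phi$ is unsatisfiable, then $\Gamma$ contains at most
$h-1$ disjoint copies of $C$.

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Let $t=|V(C)|$, $\rho=(2k+\Delta+1)a+1$, and $q=\rho h$. By Lemma~\ref{lem:local}, we may
assume that $H$ has exactly $q$ components. Let $\Gamma^*$ consist of $\rho$ disjoint
copies of $\Gamma$. It contains $q$ disjoint copies of $C$ if $\Phi$ is satisfiable, and at
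most $q-\rho$ otherwise. If all components of $H$ are copies of $C$, then $\Gamma^*$ is an
$a$-encoding.

In the other case, choose in component $i$ a limb $X_i$ that induces $C$. Let $v_i$ be its
root, and let $W_i$ be the rest of the component. Then $k/2<|W_i|<k$. Form $G$ from $H$ by
replacing the graph on $X=\bigcup_iX_i$ with $\Gamma^*$, and joining every $v_i$ to all of
$X$. If $\Phi$ is satisfiable, then $H$ embeds in $G$.

Conversely, let $f$ embed $H-A$ in $G$ with $|A|\le a$, and define $G'$ as in
Lemma~\ref{lem:pull}. Call the image of a component of $H$ that avoids $A$ \emph{intact}.
An intact image is a component of $G'$ with $k$ vertices. The intact images cover all but
at most $ka$ vertices. Call $i$ \emph{good} if they cover $W_i$. At most $ka$ indices are
not good.

An intact image that meets $W_i$ is too large to lie inside $W_i$, so it contains $v_i$.
For good $i$, the set $W_i$ therefore lies in a single intact image. These images are
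distinct for distinct good indices, because $|W_i|>k/2$. At most $ka$ of them contain a
vertex $v_{i'}$ with $i'$ not good. So at least $q-2ka$ of them have the form
$W_i\cup Y_i$ with $Y_i\subseteq X$. Here $|Y_i|=t$ and $N_{G'}(Y_i)\subseteq\{v_i\}$.

By Lemma~\ref{lem:pull}, the graph $G[X]=\Gamma^*$ contains at least
$q-(2k+\Delta+1)a>q-\rho$ disjoint copies of $C$. Hence $\Phi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Let $v_j$ be the root of $X_j$, and let $R_j=X_j\setminus B_j$. For each $j$, choose $h$
components of $H[R_j]$ that are isomorphic to $C$. Replace the graph on their union with
$\Gamma$, and join this union to all vertices of $X_j$ at distance exactly $d$ from $v_j$.
Call the resulting graph $G$. All neighbors of $R_j$ in $H$ are at distance exactly $d$
from $v_j$. So $H$ embeds in $G$ if $\Phi$ is satisfiable. Moreover, $N_G(X_j)=\{v_j\}$,
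and $B_j$ is still the set of vertices of $X_j$ within distance $d$ of $v_j$ in $G$.

Suppose that $\Phi$ is unsatisfiable and that $H-A$ embeds in $G$ with $|A|\le a$. Let
$\pi_j\le t$ be the maximum number of disjoint copies of $C$ in $H[R_j]$. Since $C$ is
connected, this number is additive over components. Thus $G[R_j]$ has at most $\pi_j-1$
disjoint copies.

Apply Lemma~\ref{lem:pull} with $Y_j=X_j$ and $u_j=v_j$, and let $b\le(\Delta+1)a$ be the
number of exceptional indices. For every other $j$, the embedding provided by the lemma
preserves the root and does not increase distances. So it maps $B_{i(j)}$ into $B_j$, and
hence onto $B_j$. It therefore maps $R_{i(j)}$ into $R_j$, which gives
$\pi_{i(j)}\le\pi_j-1$. Summing over these $j$, and using that the $i(j)$ are distinct, we
obtain
\[
q-b\ \le\ \sum_j\bigl(\pi_j-\pi_{i(j)}\bigr)\ \le\ bt.
\]
This contradicts $q>(\Delta+1)(t+1)a$.
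\end{proof}

\section{Proofs of the dichotomies}\label{sec:main}

\subsection{Reduction to the hard families}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Lemma~\ref{lem:local} to the union of the components of $H-S$ with at least three
vertices. It then suffices to construct an $a$-encoding with $a=2m$ for a graph $H$ of
maximum degree at most $\Delta$ that has $n\ge m^c$ vertices and no component with fewer
than three.

Take $K$ from Theorem~\ref{thm:flat}; below, ``flat'' means $K$-flat. A \emph{twig} is a
limb with at least $3$ and at most $K_1=K(2\Delta+1)$ vertices. We apply
Theorems~\ref{thm:components} and~\ref{thm:rooted} only to graphs $C$ with at most $2K_1$
vertices, so one constant $c_1$ serves for all of them.

Let $s$ be a sufficiently large fixed power of $m$. Then $s^{1/6}$ exceeds each of $m$,
$m^{c_0}$, and $m^{c_1}$ by any required constant factor. Choose $c$ so that $n\ge s^8$.
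The constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ below depend only on $\Delta$.

\textbf{Case 1: At least $n/2$ vertices lie in components of size at most $s^2$.}
Then $q\ge s^4/2$ components have the same size $k\le s^2$. By Lemma~\ref{lem:local}, we may
assume that they make up $H$.

If $k\le2K_1$, then $\Omega(q)$ of them are isomorphic. We localize to these and apply
Theorem~\ref{thm:components}. So let $k>2K_1$. By Lemma~\ref{lem:nonflat}, the graph
$H^{(2)}$ has $\Omega(qk)$ vertices. If it is flat, we apply Theorem~\ref{thm:flat} and
Lemma~\ref{lem:trim}. Otherwise Lemma~\ref{lem:nonflat} gives $\Omega(qk)$ disjoint twigs.
A component contains at most $k$ of them, so $\Omega(q)$ components have a twig inducing
the same graph $C$. We localize to these components. Theorem~\ref{thm:components} applies,
since $c_1ka|\Phi|^{c_1}\le s^3$.

\textbf{Case 2: At least $n/2$ vertices lie in components of size more than $s^2$.}
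Localize to these components. Then $H^{(s)}$ has $\Omega(s^7)$ vertices. If it is flat, then
Theorem~\ref{thm:flat} gives a $(\Delta s+1)a$-encoding for it, and Lemma~\ref{lem:trim}
finishes the construction. Otherwise Lemma~\ref{lem:nonflat} gives $\Omega(s^7)$ pairwise
separated limbs of size more than $s$ and at most $O(s)$. For such a limb $X$, write $v$ for
its root and $J=H[X]$. By Lemma~\ref{lem:local}, it would suffice to find an
$(a+1)$-encoding for one of the graphs $J$.

\textbf{Case 2.a: Some $X$ has a vertex at distance at least $s^{2/3}$ from $v$.}
Then $J$ has a path with at least $s^{2/3}$ vertices. Let $r=\lceil\sqrt s\,\rceil$. A path
can leave a limb only through its root. So a vertex of this path that lies in a limb of $J$
of size at most $r$ is among its first $r$ or last $r$ vertices. Hence $J^{(r)}$ has
$\Omega(s^{2/3})$ vertices.

The graph $J^{(r)}$ is flat. Otherwise Lemma~\ref{lem:nonflat} would give $\Omega(s^{2/3})$
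disjoint limbs of size more than $r$, although $J$ has only $O(s)$ vertices. We apply
Theorem~\ref{thm:flat} with the tolerance $(\Delta r+1)(a+1)=O(m\sqrt s)$, and then
Lemma~\ref{lem:trim}.

\textbf{Case 2.b: For some $X$, the graph $J^{(2)}$ is flat.}
It has $\Omega(s)$ vertices, so we again apply Theorem~\ref{thm:flat} and
Lemma~\ref{lem:trim}.

\textbf{Case 2.c: Neither of the above holds.}
By Lemma~\ref{lem:nonflat}, each $J$ has $\Omega(s)$ pairwise separated twigs. At most
$\Delta$ of them contain a neighbor of $v$. The others are twigs of $H$ with roots in $X$.
These roots have distance less than $s^{2/3}$ from $v$. So $\Omega(s^{1/3})$ of the twigs
induce the same graph $C$ and have their roots at the same distance $d\ge1$ from $v$. Let
$B$ be the set of vertices of $X$ within distance $d$ of $v$. These twigs are components of
$H[X\setminus B]$, and there are at least $|\Phi|^{c_1}$ of them.

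The tuple $(|X|,|B|,d,C)$ takes $O(s^3)$ values. So $\Omega(s^4)$ of the limbs $X$ have the
same tuple. This is more than $(\Delta+1)(|X|+1)a$, and every component of $H$ has more than
$s^2>2|X|$ vertices. Theorem~\ref{thm:rooted} applies.

All cases can be recognized in polynomial time, and each uses a bounded number of
polynomial-time constructions. Randomness enters through at most one application of
Theorem~\ref{thm:flat}, to a graph with $\Omega(s^{2/3})\ge4m^2$ vertices. So the failure
probability is at most $4^{-m}$, and it is zero if $\Phi$ is satisfiable.
\end{proof}

\subsection{Polynomial and quasi-polynomial time}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The upper bounds follow from the $|V(G)|^{\mu(H)+O(1)}$-time algorithm. For~(1), construct
$H\in\F$ with $\mu(H)\ge|\Phi|^c$, and apply Theorem~\ref{thm:A} with $S=\emptyset$.

For the other lower bounds, fix $H\in\F$ and let $m=\lfloor\mu(H)^{1/c}\rfloor\ge2$. Compose
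Theorem~\ref{thm:A} with an algorithm for \FSub, and hard-wire $H$. This gives a randomized
circuit for \textsc{3-SAT} on inputs of length $m$. By Adleman's argument~\cite{Adleman},
$O(m)$ repetitions make it deterministic.

In~(2), suppose that the algorithm runs in time $2^{(\log n)^b}$. If $\mu$ is not
polylogarithmic, then for every $k$ there are $H\in\F$ with arbitrarily large $\mu(H)$ and
$\log|V(H)|\le\mu(H)^{1/k}$. The resulting circuits have size $2^{O(m^{bc/k})}$, and we take
$k>bc/\varepsilon$.

In~(3), suppose that $\mu$ is unbounded. Deleting the components with at most two vertices
gives arbitrarily large $H\in\F$ with $|V(H)|=\mu(H)\le(m+1)^c$. A polynomial-time algorithm
then yields circuits of size $m^{O(1)}$ for infinitely many $m$.
\end{proof}

\subsection{Kernels}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that the components have bounded size. Then the same holds for the hereditary
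closure of \F, and Jansen and Marx~\cite{JM} give a polynomial kernel for \FPack. Their kernel
only deletes host vertices, so the case $t=1$ is a kernel for \FSub.

Otherwise \F contains arbitrarily large connected graphs $H$. Fix one, and let
$m=\lfloor|V(H)|^{1/c}\rfloor\ge2$. There are at most $2^m$ formulas of length $m$. So one
choice of the random bits in Theorem~\ref{thm:A} is correct for all of them. Given formulas
$\Phi_1,\dots,\Phi_k$, take the disjoint union of their hosts. As $H$ is connected, this
union contains $H$ if and only if some $\Phi_i$ is satisfiable. A polynomial kernel for
either problem maps it to a string of fewer than $\ell=m^{O(1)}$ bits that determines the
answer, where $\ell$ does not depend on $k$.

We finish with the argument of Fortnow and Santhanam~\cite{FS} (see also~\cite{BDFH}), applied
at the single length $m$ with $k=\ell$. Let $U$ be a nonempty set of unsatisfiable formulas.
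Some output string is the image of at least $(|U|/2)^k$ tuples in $U^k$. So at least half of
the formulas of $U$ occur in tuples with this image. Repeating on the remaining formulas, we
obtain at most $m+1$ output strings, all with answer no, such that every unsatisfiable formula
occurs in a tuple mapped to one of them. Guessing such a tuple gives a nondeterministic
circuit of size $m^{O(1)}$ for unsatisfiability. This works for infinitely many $m$.
\end{proof}

\end{document}
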